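\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Alexander polynomials and logarithmic forms]{Alexander polynomials, $T$-smoothness and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

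\begin{abstract}
Let $X\subset \Ps^n$ be an irreducible hypersurface of degree $d\geq 3$ with isolated singularities, whose Alexander polynomial vanishes at a primitive $k$-th root of unity. Kloosterman proved that if the singularities are semi-weighted homogeneous and $(n,d,k)$ lies outside an explicit finite list, then the equianalytic deformation space of $X$ is not $T$-smooth.

We give a short proof of this theorem, using logarithmic forms on the complement of the singular points. The proof requires no local study of the singularities, and it applies to arbitrary isolated singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}
Let $X\subset \Ps^n$ be a hypersurface of degree $d$ with finitely many singular points. A special position of these points may show up in the topology of $X$, as a zero of the Alexander polynomial $\Delta_X$ (Definition~\ref{defAlex}). It may also show up in the deformation theory of $X$, as a failure of $T$-smoothness (Definition~\ref{defT}).

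The classical examples are the plane curves $g^3+h^2=0$ of degree $6r$ with $6r^2$ cusps, studied by Zariski for $r=1$ and by B.~Segre in general, see \cite[Section VIII.5]{ZarSur}. Their Alexander polynomial is never constant, and for $r\geq 3$ they move in a family of excessive dimension. Kloosterman \cite{Klo} discovered that the first phenomenon almost always forces the second. He proved the following theorem for semi-weighted homogeneous singularities.

\begin{theorem}\label{thmMain}
Let $n\geq 2$, $d\geq 3$ and $k\geq 1$. Let $X\subset\Ps^n$ be an irreducible hypersurface of degree $d$ with isolated singularities and with $\Delta_X(\exp(2\pi i/k))=0$. Then the equianalytic deformation space of $X$ is not $T$-smooth, except possibly when
\begin{enumerate}
\item $n=2$, $d\in\{6,12\}$, $k=6$;
\item $n\in\{3,4,6\}$, $d=3$, $k=1$;
\item $n\in\{3,4,5\}$, $d=3$, $k=3$;
\item $n=3$, $d\in\{4,6\}$, $k=2$;
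\item $n=3$, $d=4$, $k=4$;
\item $n=4$, $d=4$, $k=1$.
\end{enumerate}
\end{theorem}

The proof in \cite{Klo} builds on Dimca's method \cite{DimBet}. It presents the relevant cohomology of $X$, and then that of a cyclic cover of $\Ps^n$, as the cokernel of a map to the cohomology supported at the singular points. To relate these cokernels to the Jacobian ideal one compares the Hodge filtration with the pole order filtration, both globally \cite{DelDim} and at each singular point. The local comparison is the reason for assuming semi-weighted homogeneity. The proof ends with a purity theorem, the resulting symmetry of the spectrum, and a series of estimates.

Our proof starts by deleting the singular points. Then $X$ becomes a smooth divisor, and the standard exact sequence for its logarithmic forms leads directly to the Jacobian ideal. A resolution of singularities changes nothing over the remaining open set, so the logarithmic complex defining the Hodge filtration can simply be restricted to it. In this way we need no pole order filtration, no Hodge theory of singularities and no purity theorem. The tools are Serre duality and the basic Hodge theory of smooth varieties \cite{Del}. All exceptional cases are read off from the single condition $nd/2\leq m\leq d+n$ on an integer $m$.

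Several ingredients are borrowed. The use of complex conjugation and Galois conjugation to produce defect in a large degree is taken from \cite{Klo}. The description of the monodromy eigenspaces by logarithmic forms on a cyclic cover goes back to Esnault \cite{Esn}. The sequence (\ref{eqnLog}) is well known, cf.\ \cite{Dol}, and we use its exterior powers as in the sheaf-theoretic proof of Griffiths' theorem on smooth hypersurfaces, cf.\ \cite{Gre}. Lemma~\ref{lemDual} is a variant of the duality between defects and Jacobian syzygies in \cite{DimSyz} and \cite[Theorem 1]{DimSai}. Apart from \cite{Klo}, the closest work is that of Dimca--Saito \cite{DimSai} and Dimca--Sticlaru \cite[Section 2]{DimSti}. Their comparison of the two filtrations on the cohomology of the Milnor fiber, combined with the pole order spectral sequence and the duality just mentioned, would give another route from Lemma~\ref{lemHodge} to Proposition~\ref{prpDefect}. We use none of these results.

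The proof has two parts. In Section~\ref{secLog} we bound the cohomology of logarithmic forms by the defect of the Jacobian ideal. In Section~\ref{secAlex} we show that a zero of $\Delta_X$ makes one of these cohomology groups nonzero, and we deduce the theorem. Section~\ref{secExa} contains two examples.

\section{Calculation with logarithmic forms}\label{secLog}
Throughout, coherent sheaves and their cohomology are algebraic.

\begin{notation}
Let $n\geq 2$ and $R=\C[x_0,\dots,x_n]$. Let $f\in R_d$ define a hypersurface $X\subset \Ps^n$ with finite singular locus $S$. Let $J=(f_0,\dots,f_n)$ be the ideal of the partial derivatives of $f$, let $J^{\sat}$ be its saturation and let $\cJ\subset\cO=\cO_{\Ps^n}$ be the associated ideal sheaf. The sheaf $\cO/\cJ$ has support $S$, and its length is the total Tjurina number $\tau$. The \emph{defect} of $J^{\sat}$ in degree $e\in\Z$ is
\[ \delta(e)=\dim\coker\bigl(R_e\to H^0((\cO/\cJ)(e))\bigr).\]
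Put $V=\Ps^n\setminus S$. Then $X\cap V$ is a smooth divisor in $V$, and we write $\cE^p$ for the vector bundle $\Omega^p_V(\log (X\cap V))$.
\end{notation}

\begin{lemma}\label{lemDual}
Let $m\geq 1$. Then $H^q(V,\cO(-m))=0$ for $q\leq n-2$. Moreover, the kernel $K_m$ of
\[ (f_0,\dots,f_n): H^{n-1}(V,\cO(-m))\to H^{n-1}(V,\cO(d-1-m))^{n+1}\]
has dimension at most $\delta(m-n-1)$.
\end{lemma}
\begin{proof}
Put $e=m-n-1$. The description of local cohomology as a limit of $\Ext$ groups \cite[Theorem 2.8]{Har} and Serre duality on $\Ps^n$ give isomorphisms
\[ H^q_S(\Ps^n,\cO(-m))=\varinjlim_t \Ext^q(\cO/\cJ^t,\cO(-m))=\varinjlim_t H^{n-q}((\cO/\cJ^t)(e))^*,\]
which are natural in the line bundle $\cO(-m)$. Since $S$ is finite, this group vanishes for $q<n$. So does $H^q(\Ps^n,\cO(-m))$. The long exact sequence of local cohomology now yields the first claim, together with an exact sequence
\[ 0\to H^{n-1}(V,\cO(-m))\to \varinjlim_t H^0((\cO/\cJ^t)(e))^*\to R_e^*.\]
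Thus a class in $H^{n-1}(V,\cO(-m))$ is a linear form $\ell$ on the direct sum of stalks $\bigoplus_{s\in S}\cO(e)_s$ which vanishes on some $\cJ^t(e)$ and on the image of $R_e$. Multiplication by $f_i$ sends $\ell$ to the form $g\mapsto \ell(f_ig)$. If $\ell\in K_m$, then $\ell$ therefore vanishes on $\cJ(e)$, so it is a linear form on the cokernel of $R_e\to H^0((\cO/\cJ)(e))$.
\end{proof}

\begin{proposition}\label{prpLog}
Let $1\leq p\leq n-1$ and $j\geq 0$. Then
\[ \dim H^{n-1-p}(V,\cE^p(-j))\leq \delta(pd+j-n-1).\]
\end{proposition}
\begin{proof}
We first recall the exact sequence of vector bundles
\begin{equation}\label{eqnLog}
0\to \cO_V(-d)\xrightarrow{(f_0,\dots,f_n)} \cO_V(-1)^{n+1}\to \cE^1\to 0.
\end{equation}
The forms $\theta_i=\dd x_i-\frac{x_i}{d}\cdot\frac{\dd f}{f}$ are homogeneous of degree one and vanish on the Euler vector field. The map to $\cE^1$ is $(g_i)\mapsto\sum g_i\theta_i$. On the chart $x_0\neq 0$ we have
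\[ \frac{\theta_0}{x_0}=-\frac1d\,\dd\log\frac{f}{x_0^d},\qquad \frac{\theta_i}{x_0}-\frac{x_i}{x_0}\cdot\frac{\theta_0}{x_0}=\dd\Bigl(\frac{x_i}{x_0}\Bigr),\]
and these forms generate $\cE^1$. The same holds on the other charts, so the map is well defined and surjective. Its kernel is a line bundle. Since $\sum f_i\theta_i=0$ and the $f_i$ have no common zero on $V$, the sequence is exact.

Taking exterior powers and twisting gives, for $1\leq r\leq p$ and $l\geq 0$, exact sequences
\[ 0\to \cE^{r-1}(-l-d)\to \cO_V(-l-r)^{\binom{n+1}{r}}\to \cE^r(-l)\to 0.\]
By Lemma~\ref{lemDual} the middle term has no cohomology in degree $n-1-r$. Hence the connecting maps are injections
\[ H^{n-1-p}(V,\cE^p(-j))\hookrightarrow H^{n-p}(V,\cE^{p-1}(-j-d))\hookrightarrow\dots\hookrightarrow H^{n-1}(V,\cO(-j-pd)).\]
The last one comes from a twist of (\ref{eqnLog}), so its image is $K_{pd+j}$. The second part of Lemma~\ref{lemDual} finishes the proof.
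\end{proof}

\section{Zeros of the Alexander polynomial}\label{secAlex}
In this section we turn a zero of $\Delta_X$ into defect of $J^{\sat}$, and then prove Theorem~\ref{thmMain}.

\begin{definition}\label{defAlex}
Let $\zeta=\exp(2\pi i/d)$. Let $M=\{f=1\}\subset\C^{n+1}$ be the Milnor fiber of $f$, with monodromy $T(x)=\zeta^{-1}x$. The \emph{Alexander polynomial} $\Delta_X\in\Z[t]$ is the characteristic polynomial of $T^*$ on $H=H^{n-1}(M,\C)$.
\end{definition}

The zeros of $\Delta_X$ are $d$-th roots of unity, and replacing $T$ by $T^{-1}$ does not change $\Delta_X$.

We need the following facts from \cite[Section 3.2]{Del}, the last of which is Corollaire 3.2.17 there. Let $Z$ be a smooth quasi-projective variety.
\begin{enumerate}
\item[(a)] The group $H^q(Z)$ carries a functorial mixed Hodge structure $(W,F)$, whose weights are at least $q$.
\item[(b)] If $\overline Z$ is a smooth compactification of $Z$ with normal crossing boundary $B$, then $F^pH^q(Z,\C)$ is the image of the restriction map
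\[ \HH^q(\overline Z,\Omega^{\geq p}_{\overline Z}(\log B))\to \HH^q(Z,\Omega_Z^\bullet)=H^q(Z,\C).\]
\item[(c)] If $\overline Z$ is any smooth compactification of $Z$, then $W_qH^q(Z)$ is the image of $H^q(\overline Z)$.
\end{enumerate}

\begin{lemma}\label{lemHodge}
Suppose $\Delta_X(\lambda)=0$. Then there are integers $p\geq 1$ and $0\leq j<d$ with $pd+j\geq nd/2$, such that $\zeta^j\in\{\lambda,\overline\lambda\}$ and $\zeta^j$ is an eigenvalue of $T^*$ on $F^pH$.
\end{lemma}
\begin{proof}
Write $\lambda=\zeta^u$ and $\overline\lambda=\zeta^v$ with $0\leq u,v<d$. As $T^*$ is an automorphism of mixed Hodge structures, some $\Gr^W_{a+b}H$ contains a $\lambda$-eigenvector of type $(a,b)$. Its conjugate is a $\overline\lambda$-eigenvector of type $(b,a)$. So $\zeta^u$ is an eigenvalue on $F^aH$ and $\zeta^v$ is an eigenvalue on $F^bH$.

If $\lambda\neq 1$, then $u+v=d$, and $a+b\geq n-1$ by (a). If $\lambda=1$, then $a+b\geq n$. Indeed, the invariant part of $H$ is the cohomology of $M/\langle T\rangle=\Ps^n\setminus X$ in degree $n-1>0$, and by (c) it has no weight $n-1$, since the hyperplane class is torsion on $\Ps^n\setminus X$. In both cases
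\[ (ad+u)+(bd+v)\geq nd.\]
Hence $pd+j\geq nd/2$ for $(p,j)=(a,u)$ or for $(p,j)=(b,v)$. Finally $p\geq 1$, because $j<d\leq nd/2$.
\end{proof}

\begin{proposition}\label{prpDefect}
Suppose $\Delta_X(\lambda)=0$. Then there is an integer $m\geq nd/2$ such that $\zeta^m\in\{\lambda,\overline\lambda\}$ and $\delta(m-n-1)>0$.
\end{proposition}
\begin{proof}
Let $\pi:Y\to V$ be the part of the cyclic cover $\{y^d=f\}\subset\Ps^{n+1}$ lying over $V$. Then $Y$ is smooth, $D=\{y=0\}$ is a smooth divisor in $Y$, and $Y\setminus D=M$. The map $T$ extends to $Y$ as $y\mapsto\zeta y$. Near $D$ the map $\pi$ has the form $(z_1,z_2,\dots,z_n)\mapsto(z_1^d,z_2,\dots,z_n)$, so $\Omega^r_Y(\log D)=\pi^*\cE^r$. Since $\pi$ is finite and $\pi_*\cO_Y=\bigoplus_{j=0}^{d-1}\cO_V(-j)y^j$, the projection formula gives
\begin{equation}\label{eqnEigen}
H^q(Y,\Omega^r_Y(\log D))=\bigoplus_{j=0}^{d-1}H^q(V,\cE^r(-j)),
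\end{equation}
where $T^*$ acts on the $j$-th summand as $\zeta^j$.

Take $(p,j)$ as in Lemma~\ref{lemHodge}. By resolution of singularities, $Y$ has a smooth compactification $\overline Y$ such that $B=\overline Y\setminus M$ is a normal crossing divisor. The restriction map in (b) factors as
\[ \HH^{n-1}(\overline Y,\Omega^{\geq p}_{\overline Y}(\log B))\to \HH^{n-1}(Y,\Omega^{\geq p}_Y(\log D))\to H.\]
So the image of the second map contains $F^pH$. This second map is equivariant for the finite group $\langle T\rangle$, hence $\zeta^j$ is an eigenvalue on the middle group. The middle group has a $T^*$-stable filtration whose graded pieces are subquotients of the groups $H^{n-1-r}(Y,\Omega^r_Y(\log D))$ with $p\leq r\leq n-1$. By (\ref{eqnEigen}) we obtain
\[ H^{n-1-r}(V,\cE^r(-j))\neq 0\]
for one of these $r$. Proposition~\ref{prpLog} shows that $m=rd+j$ has the required properties.
\end{proof}

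For plane curves we also need a classical result of Zariski \cite{ZarIrr}. We include the standard argument.

\begin{lemma}\label{lemZar}
Suppose $n=2$, $X$ is irreducible and $\Delta_X(\exp(2\pi i/k))=0$. Then $k$ has at least two distinct prime factors.
\end{lemma}
\begin{proof}
Let $N=\C^3\setminus\{f=0\}$. As $f$ is irreducible, $H_1(N,\Z)$ is generated by a meridian, so $f_*:H_1(N,\Z)\to H_1(\C^*,\Z)$ is an isomorphism. Therefore the second map in the Wang sequence
\[ H_1(M,\Z)\xrightarrow{T_*-1}H_1(M,\Z)\to H_1(N,\Z)\]
of the fibration $f:N\to\C^*$ is zero. Hence $T_*-1$ is surjective and $\Delta_X(1)=\pm1$. The cyclotomic polynomial $\Phi_k$ divides $\Delta_X$ in $\Z[t]$, so $\Phi_k(1)=\pm 1$. This fails if $k$ is $1$ or a prime power.
\end{proof}

\begin{definition}\label{defT}
The equianalytic deformation space of $X$ is \emph{$T$-smooth} if it is smooth at $X$ and has the expected codimension $\tau$ in $\Ps(R_d)$.
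\end{definition}

The tangent space at $X$ to this deformation space is $J^{\sat}_d/\C f$, which has codimension $\tau-\delta(d)$. It is standard that $T$-smoothness is equivalent to $\delta(d)=0$, see \cite{GLS} or \cite[Section 2]{DimVer}.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Suppose that the deformation space is $T$-smooth, so that $\delta(d)=0$. Multiplying by a linear form without zeros on $S$ shows that $\delta(e)=0$ for all $e\geq d$.

Since $\Delta_X\in\Z[t]$, all $\varphi(k)$ primitive $k$-th roots of unity are zeros of $\Delta_X$. By Proposition~\ref{prpDefect} each of them equals $\zeta^{\pm m}$ for an integer $m$ with
\begin{equation}\label{eqnRange}
nd/2\leq m\leq d+n.
\end{equation}
So if $\nu$ is the number of integers $m$ in this range for which $\zeta^m$ has order $k$, then
\begin{equation}\label{eqnCount}
1\leq\varphi(k)\leq 2\nu.
\end{equation}

Suppose first that $n\geq 3$. From (\ref{eqnRange}) we get $(n-2)(d-2)\leq 4$, which leaves the following possibilities.
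\[
\begin{array}{c|cccccccc}
(n,d)&(3,3)&(3,4)&(3,5)&(3,6)&(4,3)&(4,4)&(5,3)&(6,3)\\ \hline
m&5,6&6,7&8&9&6,7&8&8&9\\
k&3,1&2,4&5&2&1,3&1&3&1
\end{array}
\]
The entry with $k=5$ violates (\ref{eqnCount}). The other entries are precisely the cases (2)--(6) of the theorem.

Suppose now that $n=2$. Then $m\in\{d,d+1,d+2\}$. By Lemma~\ref{lemZar}, $k$ has two distinct prime factors, so $m=d$ does not contribute to $\nu$. If $d$ is odd, then so is $k$, and $\varphi(k)\geq 8$ contradicts (\ref{eqnCount}). If $d$ is even, then $\zeta^{d+1}$ and $\zeta^{d+2}$ have the distinct orders $d$ and $d/2$. Hence $\nu=1$ and $\varphi(k)\leq 2$. This forces $k=6$ and $d\in\{6,12\}$, which is case (1).
\end{proof}

\begin{remark}\label{rmkIrr}
The irreducibility of $X$ was used only through Lemma~\ref{lemZar}. It is not needed if $k$ is known to have two distinct prime factors.
\end{remark}

\section{Examples}\label{secExa}
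We first return to the curves of Zariski and Segre.

\begin{example}\label{exaSegre}
Let $n=2$. Let $g,h$ be coprime forms of degrees $2r,3r$ such that $f=g^3+h^2$ is reduced. Then $(g,h)$ is a non-constant map from $M$ to the elliptic curve $u^3+v^2=1$. The holomorphic form $\dd u/v$ pulls back to a nonzero class in $H^1(M,\C)$ with eigenvalue $\zeta^r=\exp(2\pi i/6)$. The integer $m$ of Proposition~\ref{prpDefect} satisfies $m\geq 6r$ and $m\equiv\pm r\bmod 6r$. Hence $m\geq 7r$ and $\delta(7r-3)>0$.

For general $g,h$ the singularities are the $6r^2$ cusps $g=h=0$, and $J^{\sat}=(g^2,h)$. The Koszul resolution of this ideal gives $\delta(e)=0$ for $e>7r-3$, so Proposition~\ref{prpDefect} is sharp here. For $r=1,2$ we find $\delta(6r)=0$. Thus both exceptions in case (1) of the theorem occur.
\end{example}

The second example has singularities which are not semi-weighted homogeneous.

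\begin{example}
In Example~\ref{exaSegre} take $g=A^2+B^2$ and $h=ABC$, where $A,B,C$ are general forms of degree $r\geq 3$. Then $X$ is a general pullback of the irreducible sextic $(x_0^2+x_1^2)^3+(x_0x_1x_2)^2=0$, and in particular it is reduced. At the $r^2$ points $A=B=0$ its tangent cone consists of two double lines, whereas the tangent cone of a semi-weighted homogeneous plane curve singularity has at most one multiple line. Theorem~\ref{thmMain} and Remark~\ref{rmkIrr} apply with $k=6$, so the equianalytic deformation space of $X$ is not $T$-smooth.
\end{example}

\end{document}
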